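\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\dep}{\operatorname{dep}}

\title{How stable must a tour be for a linear program to find it?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the metric traveling salesman problem is $\gamma$-stable if its
optimal tour survives every stretching of the distances by factors between $1$
and $\gamma$. A greedy algorithm and the subtour relaxation are both known to
solve $9/5$-stable instances. We show that $9/5$ is the exact threshold for
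linear and semidefinite relaxations of polynomial size. At $\gamma=9/5$ a linear
program of size $O(n^2)$ suffices, while for every $\gamma<9/5$ a relaxation
that is exact on all $\gamma$-stable instances has size $2^{\Omega(n/\log n)}$.
For the asymmetric problem we find the threshold for arbitrary polynomial-time
algorithms: it is $2$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

The distances in a routing problem are seldom known precisely. If the best tour
changes whenever they are slightly revised, there is little reason to insist on
finding it. If it withstands substantial revisions, it is worth finding, and one
may hope that this very property makes the search easier. The following
definition is the stability notion of Bilu and Linial \cite{BL}, applied to the
traveling salesman problem (TSP).

\begin{definition}
Let $d$ be a metric on $n$ points and let $\gamma\ge1$. The instance $d$ is
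{\em $\gamma$-stable} if there is a tour $H$ that is the unique shortest tour
for every choice of edge lengths $d'$ with $d\le d'\le\gamma d$.
\end{definition}

The lengths $d'$ need not satisfy the triangle inequality. Requiring that they
do can only enlarge the class of stable instances, so our lower bounds hold for
that variant too.

Mihal\'ak, Sch\"ongens, \v{S}r\'amek and Widmayer \cite{MSSW} proved in 2011
that a greedy algorithm solves all $9/5$-stable instances, and that
$\gamma$-stable instances exist for every $\gamma<2$. For other problems, greedy
methods have since been overtaken by convex relaxations. Makarychev, Makarychev
and Vijayaraghavan \cite{MMV} showed that standard relaxations of Max-Cut and
Multiway Cut are integral on sufficiently stable instances, and this approach
was developed further in \cite{AMM}. It has the added merit that the relaxation
certifies the optimality of its answer. Angelidakis \cite{Ang} applied it to the
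TSP and proved that the subtour relaxation is exact on stable instances, with
the same constant $9/5$. To our knowledge this constant has been neither
improved nor shown to be necessary.

The number $9/5$ comes from moves that displace a single city, so one might
expect a better analysis, or a stronger relaxation, to lower it. We prove that
no relaxation of polynomial size can do so. Exponential lower bounds for linear
programs that solve {\em all} instances are known from the work of Fiorini et
al.\ \cite{FMPTW} and Rothvo{\ss} \cite{Rot}, the latter through Yannakakis'
embedding of perfect matchings into tours \cite{Yan}. We also start from
matchings. The new difficulty is that the embedding must use only instances
whose stability is arbitrarily close to the point at which the degree
constraints alone solve the problem.

In Section~\ref{sec:neck} we construct a flexible family of $\gamma$-stable
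instances for every $\gamma<9/5$. In Section~\ref{sec:threshold} we determine
the threshold: (i) The degree constraints are exact on $9/5$-stable instances.
This is a mild sharpening of \cite{Ang}. (ii) For every $\gamma<9/5$, a linear
or semidefinite relaxation that is exact on $\gamma$-stable instances has size
$2^{\Omega(n/\log n)}$. This is our main result, Theorem~\ref{thm:main}, and it
needs no complexity assumption. (iii) The subtour and blossom inequalities,
which are exponential in number but efficiently separable, together also fail
for every $\gamma<9/5$. In Section~\ref{sec:atsp} we show that for the
asymmetric TSP the threshold for polynomial-time solvability is $2$.

For symmetric distances our lower bounds concern relaxations. We do not decide
whether some other polynomial-time algorithm works below $9/5$.

\section{Preliminaries}

\subsection{Notation}

Instances have $n\ge5$ vertices, and a tour is identified with its set of edges.
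For a function $w$ on edges and an edge set $F$ we write
$w(F)=\sum_{e\in F}w(e)$, and $\chi_F$ for the indicator vector of $F$. The set
of edges with exactly one end in $U$ is $\partial U$. The length of a shortest
tour is $\opt(d)$. Throughout, $\delta=\gamma-1$.

\subsection{An equivalent condition}

We use the counterpart for tours of a characterization in \cite{BL}.

\begin{proposition}\label{prop:equiv}
An instance $d$ is $(1+\delta)$-stable with optimal tour $H$ if and only if
every tour $T\ne H$ satisfies
\[ d(T)-d(H)>\delta\, d(H\setminus T). \]
\end{proposition}

\begin{proof}
The difference $d'(T)-d'(H)=d'(T\setminus H)-d'(H\setminus T)$ is smallest when
$d'=\gamma d$ on $H\setminus T$ and $d'=d$ elsewhere.
\end{proof}

\subsection{Relaxations and their size}

We work in the general model of \cite{BPZ}, which allows auxiliary variables and
any encoding of tours.

\begin{definition}
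A {\em relaxation} of the TSP on $[n]$ consists of a convex set $K$, a point
$x^T\in K$ for each tour $T$, and an affine function $\ell_d$ for each instance
$d$ under consideration, such that $\ell_d(x^T)=d(T)$. The set $K$ and the
points $x^T$ do not depend on $d$. The relaxation is {\em linear of size $N$} if
$K$ is defined by linear equations and $N$ linear inequalities. It is
{\em semidefinite of size $N$} if $K$ is an affine section of the cone of real
positive semidefinite $N\times N$ matrices. It is {\em exact on $d$} if
$\inf_K\ell_d=\opt(d)$.
\end{definition}

The {\em nonnegative rank} of a matrix $S$ is the least $r$ such that
$S_{ij}=\langle A_i,B_j\rangle$ for nonnegative vectors $A_i,B_j$ of length $r$.
The {\em PSD rank} is defined in the same way with real positive semidefinite
$r\times r$ matrices. Both ranks are subadditive, and the second is at most the
first. We need one direction of Yannakakis' factorization theorem \cite{Yan} and
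of its semidefinite analogue \cite{FMPTW,GPT}, in the form given in \cite{BPZ}.

\begin{fact}\label{fact:factor}
If a linear (semidefinite) relaxation of size $N$ is exact on a family of
instances, then the matrix with entries $d(T)-\opt(d)$, indexed by the instances
of the family and by tours, has nonnegative (PSD) rank at most $N+1$.
\end{fact}

The following theorem extends the result of \cite{Rot}.

\begin{theorem}\label{thm:matching}
Fix $0<\rho<1$. For even $m$, consider the matrix with entries
$|M\cap\partial U|-1+\rho$, indexed by the odd sets $U\subset[m]$ and the
perfect matchings $M$ of the complete graph on $[m]$.
\begin{enumerate}
\item {\rm(Braun and Pokutta \cite{BP})} Its nonnegative rank is $2^{\Omega(m)}$.
\item {\rm(OpenAI \cite{OAI})} Its PSD rank is $2^{\Omega(m)}$.
\end{enumerate}
\end{theorem}

The second part is from a recent preprint. It is used only for the semidefinite
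case of Theorem~\ref{thm:main}.

\section{Stable instances just below $9/5$}\label{sec:neck}

Stability for one value of $\gamma$ implies stability for all smaller values.
So in our symmetric constructions we may fix $7/10\le\delta<4/5$. Put
\[ \eta=\frac{4-5\delta}{8}\in\Bigl(0,\frac1{16}\Bigr]. \]

We want stable instances in which some edges outside the optimal tour are
shorter than the tour edges they could replace. Suppose that a tour edge has
length $L$, and that the lengths roughly halve at each step away from it. An
edge of length $c$ between two such peaks lets us move one vertex at a cost of
at most $2c$, while giving up tour edges of total length about $5L/2$.
Stability thus demands roughly $c>5\delta L/4$, which leaves room for $c<L$
exactly when $\delta<4/5$. We show that, in a suitable graph, no combination of
moves does better.

\subsection{Necklaces}

Let $t_j=(2^j+2^{-j})/2$. Then $t_0=1$, $t_1=5/4$, and
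$t_{j-1}+t_{j+1}=\frac52t_j$. Let $L=t_s$, where $s$ is large enough that
$L\ge1/\eta$. In particular $L\ge16$. Note that $t_{s-1}\le(L+1)/2$.

\begin{definition}
A {\em necklace} is a simple graph $G$ with edge weights $w$ and a Hamiltonian
cycle $H$ of the following form. The cycle alternates between paths, called
{\em strands}, and single edges, called {\em links}. The ends of the links are
called {\em ports}. Every edge outside $H$ joins two ports, and is called a
{\em chord}.
\begin{enumerate}
\item A link is either {\em light}, of weight $1$, or {\em heavy}, of weight
$L$. Its ports are called light or heavy accordingly.
\item A strand consists of two {\em ramps}, one at each end, joined by edges of
weight $L$. Read from a light port, the weights of a ramp are $t_1,\dots,t_s$.
Read from a heavy port, they are $t_{s-1},\dots,t_1,t_0,t_1,\dots,t_s$.
\item Every strand has weight at least $10(\sigma+L)$, where $\sigma$ is the
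total weight of the edges of $H$ that meet a port.
\item Every chord is long or short. A chord $g$ is {\em long} if the four edges
of $H$ that meet it have total weight at most $2w(g)$. It is {\em short} if it
has weight $(1-\eta)L$ and joins two heavy ports that meet no other chord.
\end{enumerate}
The instance defined by the necklace is the shortest path metric $d$ of $G$.
\end{definition}

No edge of $H$ weighs more than $L$. By the recurrence for $t_j$, each edge
$f\in H$ and its two neighbors $f^-,f^+$ on $H$ satisfy
\begin{equation}\label{eq:smooth}
\delta\bigl(w(f^-)+w(f^+)\bigr)\le\tfrac52\,\delta\,w(f)<2w(f).
\end{equation}

\subsection{A sufficient condition for stability}

Fix a necklace and a tour $T$, possibly $T=H$. Replace every edge of $T$ by a
shortest path in $G$. This gives a closed walk $W$ of weight $d(T)$. One visit
of $W$ to each vertex is {\em marked}, and $T$ lists the marked visits in cyclic
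order. Let $m_e$ be the number of times $W$ traverses $e$. We call $e$
{\em used} if $m_e>0$, and we define its {\em excess} by
\[
\ex(e)=\begin{cases}(m_e-1)\,w(e)& e\in H,\\ m_e\,w(e)& e\notin H.\end{cases}
\]
The total excess is $\ex(G)=d(T)-w(H)$. Our goal is the inequality
\begin{equation}\label{eq:goal}
\ex(G)\ge\delta\,w(H\setminus T),\qquad\text{strictly if }T\ne H.
\end{equation}
Suppose that it holds for all $T$. The case $T=H$ gives $d(H)\ge w(H)$, and so
$d=w$ on $H$. Proposition~\ref{prop:equiv} then shows that $d$ is
$(1+\delta)$-stable with optimal tour $H$.

Call the edges of $H\setminus T$ {\em lost}. We observe that
\begin{equation}\label{eq:lost}
\text{if $pq$ is lost, then $W$ crosses $\partial\{p,q\}$ more than twice.}
\end{equation}
Indeed, otherwise all visits to $p$ and $q$ form one stretch of $W$, so $p$ and
$q$ are adjacent in $T$.

The inner vertices of a strand have degree two in $G$. Hence $m_e$ has the same
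parity for all edges of a strand, and we may speak of {\em even} and {\em odd}
strands.

\begin{lemma}\label{lem:even}
If some strand is even, then $\ex(G)>\delta\,w(H\setminus T)$.
\end{lemma}

\begin{proof}
An even strand $P$ has at most one unused edge, since $W$ is connected and
visits every vertex. Therefore $\ex(P)\ge w(P)-2L$, and
\[ \ex(P)-\delta\,w(P)>\tfrac15w(P)-2L\ge2\sigma. \]
In an odd strand, consider a lost edge that meets no port. By \eqref{eq:lost} it
has a neighbor $f$ in the strand with $m_f\ge3$, and so $\ex(f)\ge2w(f)$. By
\eqref{eq:smooth}, the excess of the strand is at least $\delta$ times the total
weight of these lost edges. The lost edges not yet accounted for meet ports, and
weigh at most $\sigma$. The links have total excess at least $-\sigma$, and the
chords have nonnegative excess. Summing gives
$\ex(G)-\delta\,w(H\setminus T)>2\sigma-\delta\sigma-\sigma>0$.
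\end{proof}

Now suppose that all strands are odd. Let $Z$ consist of the links with $m_e$
even and the chords with $m_e$ odd. The multiplicities at each port have an even
sum, so every port has even degree in $Z$. Every edge outside $Z$ has
nonnegative excess.

\begin{lemma}\label{lem:charge}
Suppose that all strands are odd. Every lost edge that meets no edge of $Z$ can
be assigned to an adjacent edge outside $Z$, so that the following holds. If
$\load(f)$, the total weight assigned to $f$, is positive, then
$\ex(f)>\delta\load(f)$.
\end{lemma}

\begin{proof}
Let $e=pq$ be such a lost edge. The edges of $H$ at $p$ and $q$ have odd
multiplicity, and the chords there have even multiplicity. Apply the first of
the following rules that fits.
\begin{enumerate}
\item If a neighbor $f$ of $e$ on $H$ has $m_f\ge3$, assign $e$ to $f$.
\item If $m_e\ge3$, assign $e$ to a used chord at $p$ or $q$. There is one by
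\eqref{eq:lost}.
\item Otherwise $e$ and both of its neighbors are traversed once. Since $e$ is
lost, the visits at the two ends of its traversal are not both marked. Say the
visit to $p$ is unmarked. Then $p$ is visited at least twice, so some chord at
$p$ is used. Assign $e$ to it.
\end{enumerate}
An edge $f$ with positive load has $\ex(f)\ge2w(f)$. If $f\in H$, the claim
follows from \eqref{eq:smooth}. If $f$ is a long chord, it follows from
$\load(f)\le2w(f)$.

It remains to consider a short chord $g=uv$. Each of $u,v$ meets one edge of $H$
of weight $L$ and one of weight $t_{s-1}$. If $m_g\ge4$, then
$\ex(g)\ge\frac{15}4L>3L+1\ge\load(g)$. So let $m_g=2$.

We claim that these four edges are not all assigned to $g$. Suppose they are.
None of them has multiplicity $3$ or more, for then the other edge of $H$ at the
same end of $g$ would fall under the first rule. So all four were assigned by
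the third rule. Consequently, the marked visit to $u$ uses neither edge of $H$
at $u$. As $g$ is the only chord at $u$, this visit enters and leaves along $g$.
The same is true at $v$. The two traversals of $g$ are then consecutive at both
ends, and make up the whole of $W$. This is impossible, which proves the claim.

Thus $\load(g)\le2L+t_{s-1}\le\frac52L+\frac12$. By the choice of $\eta$ and $L$,
\[
\ex(g)=2(1-\eta)L=\tfrac52\delta L+2\eta L\ge\tfrac52\delta L+2>\delta\load(g).
\qedhere
\]
\end{proof}

In particular, \eqref{eq:goal} holds whenever all strands are odd and
$Z=\emptyset$. A forest has no nonempty edge set with all degrees even, so the
two lemmas give the following.

\begin{corollary}\label{cor:forest}
If the links and chords of a necklace form a forest, then its metric is
$(1+\delta)$-stable, with optimal tour $H$ of length $w(H)$.
\end{corollary}

\section{The threshold for convex relaxations}\label{sec:threshold}

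\subsection{A small linear program for $9/5$-stable instances}

We begin with the easy side of the threshold. The constant, and the bound on the
ratio of consecutive edges in the first step, come from \cite{MSSW,Ang}. The
proof shows that the subtour constraints are not needed.

\begin{proposition}\label{prop:upper}
If $d$ is $9/5$-stable with optimal tour $H$, then $\chi_H$ is the unique
minimizer of $\sum_ed(e)x_e$ subject to $0\le x\le1$ and $x(\partial\{v\})=2$
for all $v$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:equiv} with $\delta=4/5$. Let $w_1,\dots,w_n$ be
the lengths along $H$. Swapping the two ends of the $i$-th edge adds at most
$2w_i$ to the length, and removes the two neighboring edges. Hence
$w_{i-1}+w_{i+1}<\frac52w_i$. If $w_{i-1}\ge2w_i$, it follows that
$w_i>2w_{i+1}$, and so on around the cycle, which is absurd. The same holds in
the other direction. So consecutive lengths are within a factor $2$.

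Let $\mu_u$ be the length of the longer edge of $H$ at $u$. We claim that
$2d(u,v)>\mu_u+\mu_v$ for every $uv\notin H$.

Suppose first that $u$ and $v$ have no common neighbor on $H$, and that
$\mu_u\ge\mu_v$. Remove $u$ from its place and insert it into the longer edge at
$v$. This adds at most $2d(u,v)$, and removes that edge and both edges at $u$. So
\[ 2d(u,v)>\tfrac45\bigl(\tfrac32\mu_u+\mu_v\bigr)\ge\mu_u+\mu_v. \]
Next suppose that $v,y,u$ are consecutive on $H$. Let $a,b,c,e$ be the lengths
of the edge before $v$, of $vy$, of $yu$, and of the edge after $u$. Swapping
$y$ with $u$, or with $v$, gives respectively
\[ d(u,v)+c+e>\tfrac95(b+e),\qquad d(u,v)+a+b>\tfrac95(a+c). \]
Therefore $2d(u,v)>\frac45(a+b+c+e)\ge\frac65(\mu_u+\mu_v)$, and the claim holds.

On the feasible region the objective equals
\[
\sum_u\mu_u+\sum_{uv}\Bigl(d(u,v)-\frac{\mu_u+\mu_v}2\Bigr)x_{uv}.
\]
The coefficients are nonpositive on $H$ and positive elsewhere. So $\chi_H$ is
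optimal, and every optimal $x$ vanishes outside $H$. The constraints then force
$x=\chi_H$.
\end{proof}

\subsection{A lower bound for all relaxations}

Below $9/5$ we can form a path that alternates between heavy links and short
chords. If the path is long enough, exchanging its links for its chords saves
length. We attach its ends to two distant clusters, in such a way that the
exchange leaves an odd number of ports to be paired up in each cluster. A tour
must then travel between the clusters once more, which costs more than was
saved. An exact relaxation has to detect this, wherever the boundary between the
clusters lies.

\begin{theorem}\label{thm:main}
For every $1\le\gamma<9/5$ there is a $c>0$ such that, for all large $n$, every
linear or semidefinite relaxation that is exact on all $\gamma$-stable instances
of metric TSP on $[n]$ has size at least $2^{cn/\log n}$.
\end{theorem}

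\begin{proof}
Fix $\delta\ge\gamma-1$ and $\eta$ as in Section~\ref{sec:neck}. Let
$k=\lceil3/\eta\rceil+1$, let $m$ be even, and put $r=m+2+2k$. Let $L=t_s$,
where $s$ is least such that $t_s\ge8r$. Then $L\ge1/\eta$ and $s=O(\log m)$.

\medskip\noindent{\em The vertices.}
There are $r$ {\em front} ports: the light ports $1,\dots,m,a,b$ and the heavy
ports $p_1,q_1,\dots,p_k,q_k$. Each is joined by a strand to its own light
{\em back} port. Let $C$ be the set of back ports. Every strand has $10(3k+2)$
edges of weight $L$ between its ramps. This uses $O(m\log m)$ vertices. So for a
given large $n$ we may take $m=\Omega(n/\log n)$, and then lengthen the middle of
one strand until there are exactly $n$ vertices.

Any perfect matching of the front ports joins the strands into $r/2$ paths with
ends in $C$. A suitable perfect matching of $C$ therefore completes it to a
Hamiltonian cycle.

\medskip\noindent{\em The instances.}
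For an odd set $U\subset[m]$, the {\em clusters} are
\[ A=U\cup\{a\},\qquad B=([m]\setminus U)\cup\{b\},\qquad C. \]
All three have even size. The heavy links are $p_1q_1,\dots,p_kq_k$. The light
links are perfect matchings of $A$, $B$ and $C$, the last chosen so that the
strands and links form a single cycle $H_U$.

Give each cluster a center, namely $a$, $b$, and any port of $C$. Join the
center by a chord of weight $3$ to one end of each link of its cluster that does
not contain it. Finally, add the set $F$ of $k+1$ chords consisting of $ap_1$
and $q_kb$, of weight $L$, and of $q_ip_{i+1}$ for $1\le i<k$, of weight
$(1-\eta)L$.

This is a necklace. The chords $q_ip_{i+1}$ are short. The others are long,
because $2(1+\frac54)\le6$ and $1+\frac54+L+t_{s-1}\le2L$. There are at most $r$
light links, so $\sigma\le\frac72r+k(2L+1)\le(3k+1)L$, and the strands are heavy
enough. The links and chords form a tree on each cluster, together with a path
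from $a$ to $b$. By Corollary~\ref{cor:forest} the resulting metric $d_U$ is
$\gamma$-stable. If $\Lambda$ is the total weight of the strands, then
\begin{equation}\label{eq:opt}
\opt(d_U)=\Lambda+kL+\tfrac12(m+2+r).
\end{equation}
Two ports of the same cluster are at distance at most $8$. A port of $A$ and a
port of $B$ are at distance at most $8+D$, where $D=(2k+1)L$.

\medskip\noindent{\em The tours.}
If $M$ is a perfect matching of $[m]$, then $M\cup F$ is a perfect matching of
the front ports. Let $T_M$ be a tour made of the strands, $M\cup F$, and a
perfect matching of $C$. It does not depend on $U$.

Let $E_0$ consist of the strand edges, the edges of $F$, the pairs in $[m]$ and
the pairs in $C$. Define $c_U$ on $E_0$ as follows. On the strands and on $F$ it
equals $w$. On pairs in $[m]$ that are separated by $U$ it equals $8+D$. On the
remaining pairs it equals $8$. Then $c_U\ge d_U$ on $E_0$, and
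\[
c_U(T_M)=\Lambda+2L+(k-1)(1-\eta)L+4m+4r+D\,|M\cap\partial U|.
\]
Subtracting \eqref{eq:opt} gives $c_U(T_M)-\opt(d_U)=D\,|M\cap\partial U|-\beta$,
where
\[
\beta=(k-1)\eta L-L-4m-4r+\tfrac12(m+2+r)\ge2L-8r\ge L.
\]

\medskip\noindent{\em The factorization.}
Put $\rho=1-L/D=2k/(2k+1)$. This constant depends only on $\gamma$. By the last
two formulas,
\begin{align*}
D\bigl(|M\cap\partial U|-1+\rho\bigr)
={}&\bigl(d_U(T_M)-\opt(d_U)\bigr)\\
&+\sum_{e\in E_0}\bigl(c_U(e)-d_U(e)\bigr)\chi_{T_M}(e)+(\beta-L).
\end{align*}
View both sides as matrices indexed by $(U,M)$. Suppose that a linear
(semidefinite) relaxation of size $N$ is exact on every $d_U$. By
Fact~\ref{fact:factor}, the first term on the right has nonnegative (PSD) rank
at most $N+1$. Each of the remaining $|E_0|+1\le n^2$ terms is a nonnegative
function of $U$ times a nonnegative function of $M$. Theorem~\ref{thm:matching}
now yields $N+1+n^2\ge2^{\Omega(m)}$, and $m=\Omega(n/\log n)$.
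\end{proof}

For example, $t$ rounds of the Sherali--Adams or Lasserre hierarchy, applied to
a formulation of polynomial size, produce a relaxation of size $n^{O(t)}$. So
$\Omega(n/\log^2n)$ rounds are needed as soon as $\gamma<9/5$.

\subsection{Subtour and blossom inequalities}

Theorem~\ref{thm:main} does not cover large relaxations with an efficient
separation oracle. Its proof rests on parity, so the natural candidate is to add
Edmonds' blossom inequalities \cite{Edm} to the subtour relaxation. The
resulting polytope $K^*$ consists of the convex combinations $x$ of $2$-factors
that satisfy $x(\partial S)\ge2$ for every nonempty proper vertex set $S$.

We show that $K^*$ has the same threshold. This time the short chords form
alternating cycles, nested according to a tree. Switching along one of them
saves length but creates subtours. A fractional solution can collect the savings
at every level of the tree, while paying for connectivity only at the leaves.

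\begin{theorem}\label{thm:blossom}
For every $1\le\gamma<9/5$ there is a $\gamma$-stable instance $d$ and a point
$x\in K^*$ with $\sum_ed(e)x_e<\opt(d)$.
\end{theorem}

\begin{proof}
Fix $\delta\ge\gamma-1$, $\eta$ and $L$ as in Section~\ref{sec:neck}. Take two
complete $9$-ary trees, with roots at depth $0$ and leaves at depth
$h=\lceil4/\eta\rceil$. We define a path $I_v$ for each node $v$. For a leaf, it
consists of two strands joined by a link. For an inner node with children
$v_1,\dots,v_9$ it is the concatenation
\[
\text{strand},\ e_0,\ I_{v_1},\ e_1,\ \dots,\ I_{v_9},\ e_9,\ \text{strand},
\]
where $e_0,\dots,e_9$ are links. Two more links join the paths of the two roots
into a cycle $H$. All links are heavy, and all strands are as heavy as the
definition of a necklace requires.

For each inner node $v$ add ten short chords. Nine of them join the two ends of
a path $I_{v_i}$, and the tenth joins the two remaining ends of $e_0$ and $e_9$.
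Together with $e_0,\dots,e_9$ they form a cycle $Z_v$. Next, pair the leaves of
the first tree with those of the second. For each pair $\pi$ add two chords of
weight $5L$ that form a $4$-cycle $Z_\pi$ with the links of the two leaves,
chosen so that $H\triangle Z_\pi$ is a tour. These chords are long. We obtain a
necklace whose links and chords form the vertex-disjoint cycles $Z_v$, $Z_\pi$
and two isolated edges.

\medskip\noindent{\em Stability.}
We verify \eqref{eq:goal}. By Lemmas~\ref{lem:even} and~\ref{lem:charge} we may
assume that all strands are odd and $Z\ne\emptyset$. Then $Z$ is a union of some
of the cycles $Z_v$ and $Z_\pi$. Let $Z'$ be the union of the cycles $Z_v$ in
$Z$, and let $t$ be their number. Let $j$ be the number of used links in $Z'$,
and $j'$ the number of used long chords.

The $2$-factor $H\triangle Z'$ has $1+9t$ components. To see this, switch the
cycles from the roots downwards: each switch splits off nine new components. By
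induction from the leaves, the two ends of every $I_v$ remain connected. So if
$Z_v\not\subset Z$, all its ports lie in one component. Hence an edge of $G$
between different components is either a link of $Z'$ or a long chord. Since $W$
is connected,
\[ j+j'\ge9t. \]

Assign lost edges as in Lemma~\ref{lem:charge}. Each remaining lost edge meets a
cycle of $Z$, and we charge it to that cycle. A link and its two neighbors weigh
at most $2L+1\le2.1L$, and $2.1\,\delta<1.68$. We now bound the contributions to
$\ex(G)-\delta\,w(H\setminus T)$.
\begin{itemize}
\item A cycle $Z_v\subset Z$ with $j_v$ used links contributes at least
\[ 10(1-\eta)L-10L+2Lj_v-16.8L\ge2Lj_v-17.5L. \]
\item A cycle $Z_\pi\subset Z$ contributes at least $10L-2L-3.36L\ge4L$, that
is, at least $2L$ for each of its chords.
\item A used long chord outside $Z$ contributes at least $10L-(3L+1)\ge2L$.
\item Every other edge outside $Z$ contributes a nonnegative amount.
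\end{itemize}
The total is at least $2L(j+j')-17.5Lt$. If $t>0$, this is at least $Lt/2>0$. If
$t=0$, then $Z$ contains some $Z_\pi$, so $j'\ge2$ and the total is again
positive. Thus $d$ is $(1+\delta)$-stable, and $d=w$ on $H$.

\medskip\noindent{\em The fractional solution.}
Write $z_v=\chi_{H\triangle Z_v}-\chi_H$, and define $z_\pi$ likewise. Let
$\dep(v)$ be the depth of $v$, and put
\[
x=\chi_H+\varepsilon\Bigl(\sum_{v\text{ inner}}9^{-\dep(v)}z_v
   +9^{1-h}\sum_\pi z_\pi\Bigr).
\]
For small $\varepsilon>0$ this is a convex combination of $2$-factors, and
$x(\partial S)\ge2$ whenever $|H\cap\partial S|\ge4$.

Let $|H\cap\partial S|=2$. Then $z_\pi(\partial S)\ge0$ for all $\pi$, because
$H\triangle Z_\pi$ is a tour. Each $z_v(\partial S)$ is even and at least $-2$.
It can be negative only if both edges of $H\cap\partial S$ lie in $Z_v$, which
happens for at most one $v$. In that case one side of the cut lies within $I_v$
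and contains some $I_{v_i}$. So the cut separates the two links of at least
$9^{h-\dep(v)-1}$ pairs $\pi$, and each of these has $z_\pi(\partial S)=2$. They
add at least $2\varepsilon9^{-\dep(v)}$ to $x(\partial S)$, which covers the
loss due to $z_v$. Hence $x\in K^*$.

Finally, $z_v$ changes the length by at most $-10\eta L$, and $z_\pi$ by at most
$8L$. In each tree, the coefficients $9^{-\dep(v)}$ sum to $1$ on each of the
$h$ inner levels, and there are $9^h$ pairs. Therefore
\[
\sum_ed(e)x_e-\opt(d)\le\varepsilon L\,(72-20\eta h)<0.\qedhere
\]
\end{proof}

\section{The threshold for asymmetric distances}\label{sec:atsp}

In the asymmetric TSP, $d$ satisfies the triangle inequality but need not be
symmetric, and tours are directed. The definition of stability and
Proposition~\ref{prop:equiv} carry over unchanged. Here a long directed path
behaves like a vertex that is expensive to visit twice, and this leads to a
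short proof of hardness for all algorithms.

\begin{theorem}\label{thm:atsp}
The nearest neighbor rule solves every $2$-stable instance of the asymmetric
TSP. For every $1\le\gamma<2$, no polynomial-time algorithm solves all
$\gamma$-stable instances, unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
Let $d$ be $2$-stable with optimal tour $H$. Let $u^+$ be the successor of $u$
on $H$, and let $v\notin\{u,u^+\}$. Let $P=(x_0,\dots,x_j)$ be the path of $H$
from $x_0=v$ to $x_j=u$. It does not contain $u^+$. Form a tour $T$ by
reordering the vertices of $P$: first those $x_i$ with $i\equiv j\pmod2$, then
the others, each group in increasing order of $i$. This tour is a shortcut of
the walk that follows $H$, returns from $u$ to $v$, and traverses $P$ a second
time. It contains neither $(u,u^+)$ nor any arc of $P$. By
Proposition~\ref{prop:equiv},
\[ d(u,v)+d(P)\ge d(T)-d(H)>d(P)+d(u,u^+). \]
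So $u^+$ is the unique nearest neighbor of $u$.

For the second statement we use two known results. Valiant and Vazirani
\cite{VV} showed that $\mathrm{NP}=\mathrm{RP}$ if formulas with exactly one
satisfying assignment can be distinguished from unsatisfiable ones in polynomial
time. Also, SAT reduces to the directed Hamiltonian cycle problem by a
polynomial-time reduction that preserves the number of solutions
\cite[Theorem~3.1]{Bos}. It therefore suffices to find the Hamiltonian cycle of
a digraph that has exactly one. On other digraphs we stop the procedure at its
time bound and check its output.

Given such a digraph on $m$ vertices, let $k=\lceil m/(1-\delta)\rceil$. Replace
each vertex by a directed path of $k$ arcs. Incoming arcs enter its first
vertex, and outgoing arcs leave its last. The new digraph $G$ has a unique
Hamiltonian cycle $H$. Let $d$ be the distance in $G$, with all arcs of
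length~$1$.

Expand a tour $T\ne H$ into a closed walk in $G$ along shortest paths. The
length of the walk is $k+1$ times its total number of passes through the $m$
paths. Let $t$ be the number of paths that it passes more than once. Then
$t\ge1$, since otherwise $T$ would be a Hamiltonian cycle of $G$. The arcs of a
path that is passed only once belong to $T$. Hence
\[
\delta\,d(H\setminus T)\le\delta(m+kt)\le(m+\delta k)\,t\le kt<(k+1)t\le d(T)-d(H).
\]
So $d$ is $\gamma$-stable, and its optimal tour reveals the Hamiltonian cycle.
\end{proof}

The positive half of this theorem covers few instances. For odd $n$, the tour
that advances along $H$ two steps at a time shows that no instance is
$2$-stable. Thus the asymmetric problem stays hard over essentially the whole
range in which stability is possible.

\section{Conclusion and open problems}

The constant $9/5$ was first obtained from the analysis of one greedy algorithm.
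It turns out to be the point at which the size of an exact convex relaxation
jumps from $O(n^2)$ to $2^{\Omega(n/\log n)}$.

The main question left open is whether any polynomial-time algorithm solves
$\gamma$-stable instances of metric TSP for some $\gamma<9/5$. Our examples are
not meant to be computationally hard. An algorithm might, for instance, use
stability to discard edges before it solves a relaxation, and our bounds do not
exclude this. It would also be interesting to know whether the exponent in
Theorem~\ref{thm:main} can be raised to $\Omega(n)$, and whether the threshold
is lower for points in the Euclidean plane.

\begin{thebibliography}{99}

\bibitem{Ang}
H.~Angelidakis.
\newblock {\em Shortest path queries, graph partitioning and covering problems
in worst and beyond worst case settings}.
\newblock PhD thesis, Toyota Technological Institute at Chicago, 2018.
arXiv:1807.09389.

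\bibitem{AMM}
H.~Angelidakis, K.~Makarychev, and Y.~Makarychev.
\newblock Algorithms for stable and perturbation-resilient problems.
\newblock In {\em STOC}, 2017.

\bibitem{BL}
Y.~Bilu and N.~Linial.
\newblock Are stable instances easy?
\newblock {\em Combin. Probab. Comput.}, 21(5):643--660, 2012. arXiv:0906.3162.

\bibitem{Bos}
J.~Bosboom, C.~Chen, L.~Chung, S.~Compton, M.~Coulombe, E.~D. Demaine, et~al.
\newblock Edge matching with inequalities, triangles, unknown shape, and two
players.
\newblock arXiv:2002.03887, 2020.

\bibitem{BP}
G.~Braun and S.~Pokutta.
\newblock The matching problem has no fully polynomial size linear programming
relaxation schemes.
\newblock {\em IEEE Trans. Inform. Theory}, 61(10), 2015. arXiv:1403.6710.

\bibitem{BPZ}
G.~Braun, S.~Pokutta, and D.~Zink.
\newblock Inapproximability of combinatorial problems via small LPs and SDPs.
\newblock In {\em STOC}, 2015.

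\bibitem{Edm}
J.~Edmonds.
\newblock Maximum matching and a polyhedron with $0,1$-vertices.
\newblock {\em J. Res. Nat. Bur. Standards Sect. B}, 69B:125--130, 1965.

\bibitem{FMPTW}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary, and R.~de~Wolf.
\newblock Exponential lower bounds for polytopes in combinatorial optimization.
\newblock {\em J. ACM}, 62(2), 2015.

\bibitem{GPT}
J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas.
\newblock Lifts of convex sets and cone factorizations.
\newblock {\em Math. Oper. Res.}, 38(2):248--264, 2013.

\bibitem{MMV}
K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan.
\newblock Bilu--Linial stable instances of Max Cut and Minimum Multiway Cut.
\newblock In {\em SODA}, pages 890--906, 2014.

\bibitem{MSSW}
M.~Mihal\'ak, M.~Sch\"ongens, R.~\v{S}r\'amek, and P.~Widmayer.
\newblock On the complexity of the metric TSP under stability considerations.
\newblock In {\em SOFSEM}, 2011.

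\bibitem{OAI}
OpenAI.
\newblock Exponential PSD rank of positively shifted matching matrices.
\newblock Preprint, October 2026. github.com/openai/math.

\bibitem{Rot}
T.~Rothvo{\ss}.
\newblock The matching polytope has exponential extension complexity.
\newblock {\em J. ACM}, 64(6), 2017.

\bibitem{VV}
L.~G. Valiant and V.~V. Vazirani.
\newblock NP is as easy as detecting unique solutions.
\newblock {\em Theoret. Comput. Sci.}, 47:85--93, 1986.

\bibitem{Yan}
M.~Yannakakis.
\newblock Expressing combinatorial optimization problems by linear programs.
\newblock {\em J. Comput. System Sci.}, 43(3):441--466, 1991.

\end{thebibliography}

\end{document}
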